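\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{proof}{\par\noindent{\bf Proof\ }}{\hfill$\diamondsuit$\par\medskip}
\newenvironment{remark}{\par\noindent{\bf Remark\ }}{\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1}\ }
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Factorization identities for processes that regenerate at their infimum, with a converse to the Wiener-Hopf factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fralix, van Leeuwaarden and Boxma showed that a preemptive-resume queue, observed at an independent exponential time and conditioned on its infimum being $l$, is distributed as the same queue started and reflected at $l$. We prove this identity for every real-valued process that starts afresh on reaching a new minimum, a class that contains their queues and all Hunt processes on the line. The existence of the reflected process is not assumed: we construct it at almost every level. We then determine when the identity is a true factorization. For an irreducible Feller process on the line, or Markov chain on the integers, the infimum and the height above it are independent at every exponential time, from every initial state, if and only if the process is a L\'evy process. Examples show that the hypotheses of both results are needed.
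\end{abstract}

\section{Introduction}

Let $X$ be a real-valued process, let $I(t)=\inf_{0\le s\le t}X(s)$, and let $e_q$ be an independent exponential time with rate $q$. When $X$ is a L\'evy process, the Wiener-Hopf factorization says that $I(e_q)$ and $X(e_q)-I(e_q)$ are independent; see \cite{GP}. Fralix, van Leeuwaarden and Boxma \cite[Theorem 3.1]{FLB} found a form of this statement that does not require spatial homogeneity:
\begin{equation}\label{identity}
P_x(X(e_q)\in\cdot\mid I(e_q)=l)=P(X_l(e_q)\in\cdot),
\end{equation}
where $X_l$ is the process started and reflected at $l$. They proved it for a class of integer-valued queues, the Preemptive-Resume Production (PRP) systems. By taking limits they recovered the L\'evy case, and they indicated how to treat diffusions that are limits of birth-death processes. They also observed that (\ref{identity}) is a true factorization in some cases but not in general.

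This leaves two questions: for which processes does (\ref{identity}) hold, and when does it give independence? Our first result, Theorem \ref{main}, shows that (\ref{identity}) holds as soon as $X$ regenerates at new minima. We need no Markov property, no generator, no approximation by queues, and no continuity in the initial state. The main difficulty is that such a process does not come with a reflected version. We put $X$ back at $l$ whenever it falls to $l-\eps$ or lower, and we prove that, at almost every level $l$, these processes converge as $\eps\downarrow0$. The limit is the reflected system of \cite{FLB} when $X$ is a PRP system, and it is the Skorokhod reflection when $X$ is a L\'evy process or a jump diffusion with Lipschitz coefficients.

Our second result, Theorem \ref{converse}, is a converse to the Wiener-Hopf factorization. Among irreducible Feller processes on $\R$ and irreducible Markov chains on $\Z$, only L\'evy processes have the independence property. Independence from a single initial state is enough, provided that the support of the infimum contains a half-line. Without the Markov property this rigidity is lost, and we exhibit a spatially inhomogeneous PRP system with a true factorization.

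Apart from \cite{FLB}, the work closest to Theorem \ref{main} is that of Millar \cite{Millar}. He proved that a strong Markov process after its minimum is again Markov, and independent of its past, given the minimum and the state at that time. This does not express the conditional law through a reflected process. For diffusions the excursions above the minimum are described by Fitzsimmons \cite{Fitz}, and for Markov chains the splitting at the minimum is an $LU$-factorization, as explained by Vigon \cite{Vigon}. The work closest to Theorem \ref{converse} is that of Kwa\'snicki \cite{Kw}, who proved the conjecture of Chaumont and Doney \cite{CD} that a random walk or L\'evy process which can move upwards is determined by its upward space-time Wiener-Hopf factor. There, as in the uniqueness theorem of \cite{DSTW}, spatial homogeneity is a hypothesis, whereas here it is the conclusion. We are not aware of an earlier converse of this kind. Other sources of ideas are credited where they are used.

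\section{Model Description}

Let $\St\subset\R$ be a Borel set, and let $\D$ be the space of c\`adl\`ag functions from $[0,\infty)$ to $\R$, with the Skorokhod topology. We are given laws $P_x$, $x\in\St$, on $\D$, depending on $x$ in a Borel manner. Under $P_x$ the coordinate process $X$ starts at $x$ and takes values in $\St$. We write
\[
D(t)=X(t)-I(t),\qquad H_C=\inf\{t\ge0:I(t)\in C\},\qquad T_a=H_{(-\infty,a]}.
\]
All $\sigma$-fields are completed, so that these times are measurable. Note that $T_a\le t$ if and only if $I(t)\le a$. We say that $X$ \emph{regenerates at its infimum} if it has the following property.
\begin{itemize}
\item[(R)] For each $x\in\St$ and each closed $C\subset\R$, $P_x$-a.s.\ on $\{H_C<\infty\}$, we have $X(H_C)=I(H_C)$, and the conditional law of $X(H_C+\cdot)$, given $H_C$ and the path up to $H_C$, is $P_{X(H_C)}$.
\end{itemize}
Under (R), $I$ never enters a given compact set disjoint from $\St$, so its value at any finite random time lies in $\St$ a.s. The null sets of the law of $I(e_q)$ under $P_x$ do not depend on $q$, and the same holds for $D(e_q)$.

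We have two families of examples in mind. A \emph{Hunt process} is a strong Markov process that is quasi-left-continuous: if stopping times $S_n$ increase to $S$, then $X(S_n)\to X(S)$ a.s.\ on $\{S<\infty\}$. Conservative Feller processes and nonexplosive Markov chains are Hunt processes.

In a \emph{PRP system} \cite{FLB}, the customers present at time $t$ carry the integer labels up to $Q(t)$, and none of them has been served before time $0$. The server works on the highest label, and interrupted work is later resumed. Amounts of work are independent, with laws that depend at most on the label. Batches of customers are added on top, or removed from the top by catastrophes, at Poisson rates that depend on the batch size and on $Q(t)$. We assume that only finitely many events occur in bounded time intervals. The reflected system $Q_l$ is the one in which customer $l$ is neither served nor removed. In general $Q$ is not Markovian.

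\begin{lemma}\label{examples}
PRP systems and Hunt processes satisfy (R).
\end{lemma}
\begin{proof}
In a PRP system, $H_C$ is either $0$ or the time of a jump to a level lower than all earlier ones. None of the remaining customers has then been served, which gives (R).

For a Hunt process, let $S_n$ be the first time that $I$ is in the open $1/n$-neighbourhood of $C$. If $X(S_n)>I(S_n)$, then $S_n>0$, and $I$ is continuous at $S_n$ and constant just after it. Then $I$ would be in that open set before $S_n$, which is impossible. So $X(S_n)=I(S_n)$ whenever $S_n<\infty$. Let $S=\lim S_n\le H_C$. On $\{S<\infty\}$, quasi-left-continuity gives $X(S)=\lim I(S_n)\in C$. Hence $X(S)=I(S)$ and $S=H_C$, and the strong Markov property applies.
\end{proof}

We now describe the reflection. For $l\in\St$ and $\eps>0$, a \emph{cycle} is a copy of $\{X(t);0\le t<T_{l-\eps}\}$ under $P_l$. Its length is positive, and possibly infinite. The \emph{restarted process} $X_{l,\eps}$ is the concatenation of independent cycles. We regard it as a random element of the space $L^0$ of measurable paths, with the complete separable metric
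\[
d(w,w')=\int_0^\infty e^{-t}\min(1,|w(t)-w'(t)|)\,dt .
\]
If, as $\eps\downarrow0$, $X_{l,\eps}$ converges in law to a c\`adl\`ag process with values in $[l,\infty)$, we denote the limit by $X_l$ and call it the \emph{reflection of $X$ at level $l$}.

\section{Main Results}

Our main result says that the reflection exists wherever it is needed, and that it satisfies (\ref{identity}).

\begin{theorem}\label{main}
Suppose that $X$ satisfies (R). There is a Borel set $\St_0\subset\St$ such that the reflection $X_l$ exists for each $l\in\St_0$, and such that for all $x\in\St$ and $q>0$ we have $P_x(I(e_q)\in\St_0)=1$ and
\[
P_x(I(e_q)\in dl,\ X(e_q)\in dy)=P_x(I(e_q)\in dl)\,P(X_l(e_q)\in dy).
\]
\end{theorem}

\begin{proof}
The proof has five steps. The first two give a differentiation theorem along the infimum, in the spirit of the density theorems of Airault and F\"ollmer \cite{AF}. The others build $X_l$ from its high excursions, a device that is familiar from limit theorems for regenerative processes \cite{LS}.

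\step{1} Fix $q>0$ and $\delta\in(0,\infty]$, and put
\[
\rho=\inf\{t:D(t)>\delta\},\qquad \zeta=\rho\wedge e_q,\qquad L=I(\zeta),\qquad
\Theta=\big(L,\ \one(\rho\le e_q),\ X(\zeta+\cdot)\big).
\]
If $s\le\zeta$ and $X(s)=I(s)$, then replacing $(X,e_q)$ by $(X(s+\cdot),e_q-s)$ does not change $\Theta$. Also, the event $\{H_C\le\rho\}$ is determined by the path up to $H_C$. So (R) and the lack of memory of $e_q$ show that, for each bounded Borel function $F$ of $\Theta$ and each closed $C$,
\begin{equation}\label{shift}
E_y[F;H_C\le\zeta]=E_y\big[E_{I(H_C)}[F];H_C\le\zeta\big].
\end{equation}
We claim the following. \emph{Let $A\subset\St$ be a Borel set such that, for each $l\in A$, there are arbitrarily small $\eps>0$ with $E_l[F;L>l-\eps]>0$. Then}
\begin{equation}\label{minimum}
E_x[F;L\in A]\ge0\qquad\text{for all }x\in\St.
\end{equation}

We may assume that $|F|\le1$. Let $\mu$ be the law of $L$ under $P_x$, let $\eta>0$, and choose an open set $O\supset A$ with $\mu(O\setminus A)<\eta$. Let $A_k$ be the set of $l\in A$ for which some rational $\eps\ge1/k$ satisfies
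\begin{equation}\label{goodeps}
[l-\eps,l]\subset O,\qquad E_l[F;L>l-\eps]>0 .
\end{equation}
The expectation is Borel in $l$ and left-continuous in $\eps$, so the sets $A_k$ are Borel and increase to $A$. Choose $k$ and a compact set $C\subset A_k$ with $\mu(O\setminus C)<2\eta$, and define
\[
\tilde F=F\,\one(L\in C)+\one(L\in O\setminus C),\qquad v(y)=E_y[\tilde F].
\]
Then $\tilde F\ge F$ on $\{L\in O\}$, and $\tilde F\ge0$ on $\{L\notin C\}$.

We show that $v\ge0$. This is clear at points lying below all of $C$, since $L\le X(0)$. Suppose that $v\ge0$ on $\St\cap(-\infty,a]$, and let $y\le a+1/k$. If $y\in C$, take $\eps\ge1/k$ as in (\ref{goodeps}). Then (\ref{shift}) gives
\[
v(y)=E_y[\tilde F;L>y-\eps]+E_y[v(I(T_{y-\eps}));T_{y-\eps}\le\zeta]\ge0,
\]
because $I(T_{y-\eps})\le a$. For general $y\le a+1/k$, note that $L\notin C$ on $\{\zeta<H_C\}$, while $I(H_C)$ is a point of $C$ not exceeding $y$. Hence
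\[
v(y)\ge E_y[v(I(H_C));H_C\le\zeta]\ge0 .
\]
By induction, $v\ge0$ everywhere. Therefore $0\le v(x)\le E_x[F;L\in A]+4\eta$, which proves (\ref{minimum}).

\step{2} By right-continuity, $P_l(L>l-\eps)>0$. We show that for each $x$ and each bounded Borel function $F$ of $\Theta$,
\begin{equation}\label{diff}
\lim_{\eps\downarrow0}E_l[F\mid L>l-\eps]=E_x[F\mid L=l]\qquad\text{for $P_x(L\in\cdot)$-almost every }l .
\end{equation}
Let $k(l)$ be a Borel version of the right-hand side, and let $\bar k(l)$ be the upper limit of the left-hand side. The function $\bar k$ is Borel, since it can be computed along rational $\eps$. For rational $c$, apply (\ref{minimum}) to $F-c$ and $A=\{k<c<\bar k\}$. This gives $\int_A(k-c)\,d\mu\ge0$, so $\mu(A)=0$. Hence $\bar k\le k$ almost everywhere, and the same argument for $-F$ proves (\ref{diff}).

Now let $\xi$ be a Borel function of $\Theta$ with values in a Polish space. Take a regular conditional law of $\xi$ given $L$, and apply (\ref{diff}) to a countable convergence-determining class of functions. We find that the set
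\begin{equation}\label{bad}
N=\{l\in\St:\ P_l(\xi\in\cdot\mid L>l-\eps)\text{ does not converge weakly as }\eps\downarrow0\}
\end{equation}
satisfies $P_x(L\in N)=0$ for every $x$. The set $N$ does not depend on $x$, and it is Borel by the Cauchy criterion along rational $\eps$.

We also have $P_x(I(e_q)\in N)=0$ for every $x$. To see this, let $\gamma$ be the first time at which $I$ equals $I(e_q)$. There is a rational $a$ such that $T_a\le\gamma$ and $D\le\delta$ on $[T_a,\gamma)$. Indeed, if $\gamma=0$ or $I$ jumps at $\gamma$, we can arrange that $T_a=\gamma$. Otherwise $D(\gamma-)=0$, and $T_a\uparrow\gamma$ as $a\downarrow I(e_q)$. For such an $a$, the variable $L$ computed from $(X(T_a+\cdot),e_q-T_a)$ equals $I(e_q)$. Thus, by (R),
\[
P_x(I(e_q)\in N)\le\sum_{a\in\mathbb{Q}}E_x\big[P_{I(T_a)}(L\in N);T_a\le e_q\big]=0 .
\]

\step{3} We now define $\St_0$. On $\{\rho<\infty\}$, put
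\[
\omega=X(\rho+\cdot),\qquad V=\inf\{t:\omega(t)<I(\rho)\},\qquad V_k=T_{I(\rho)-1/k}-\rho .
\]
Then $V>0$, because $D(\rho)\ge\delta$, and $V_k\downarrow V$. So
\[
\xi=\big(\omega,\ V,\ (e^{-V}-e^{-V_k})_{k\ge1}\big)
\]
takes values in the Polish space $\Xi=\D\times(0,\infty]\times c_0$, where $c_0$ is the Banach space of null sequences. If we replace $\xi$ by an isolated extra point on $\{\rho>e_q\}$, it becomes a Borel function of $\Theta$. Let $N_{\delta,q}$ be the corresponding set (\ref{bad}), and let $\St_0$ be the complement in $\St$ of the union of the sets $N_{1/j,q}$ over positive integers $j$ and $q$. By Step 2, $P_x(I(e_q)\in\St_0)=1$ for all $x$ and all $q>0$.

\step{4} Fix $l\in\St_0$ and $\delta=1/j$. Let $\eps\le\delta$, and write $T=T_{l-\eps}$. Let $Y^j_\eps$ be obtained from $X_{l,\eps}$ by replacing, in each cycle, all values taken before the time $\rho$ of that cycle by $l$. The replaced values lie in $(l-\eps,l+\delta]$, so
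\begin{equation}\label{close}
\sup_{t\ge0}|X_{l,\eps}(t)-Y^j_\eps(t)|\le1/j .
\end{equation}
We show that, as $\eps\downarrow0$, $Y^j_\eps$ converges in law to a c\`adl\`ag process.

Call a cycle \emph{high} if $\rho<T$. Let $W$ be the total length of the cycles before the first high one, plus the time $\rho$ of that high cycle, with $W=\infty$ if no high cycle is reached. Let $\xi$ and $V'=T-\rho$ be read off from the copy of $X$ that supplies this high cycle. Summing over the number of earlier cycles gives, for bounded continuous $h$,
\begin{equation}\label{block}
E[e^{-qW}h(\xi)]=\frac{E_l[e^{-q\rho}h(\xi);\rho<T]}{1-E_l[e^{-qT};T\le\rho]}
=E_l[h(\xi)\one(\rho\le e_q)\mid L>l-\eps],
\end{equation}
since the denominator is $P_l(\zeta<T)$. As $l\in\St_0$, the measures $E[e^{-qW};\xi\in\cdot\,]$ converge weakly for each positive integer $q$.

Consider the measures $E[e^{-W};(W,\xi)\in\cdot\,]$ on $[0,\infty)\times\Xi$. Along any sequence $\eps\downarrow0$ they are tight, because their second marginals converge and they give mass at most $e^{-K}$ to $\{W>K\}$. By (\ref{block}), all limit points give the same integrals to the functions $e^{-nw}h(\xi)$, $n\ge0$. So these measures converge weakly to a measure $\Lambda$.

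In a high cycle we have $l-\eps<I(\rho)\le l$, and so $V\le V'\le V_k$ whenever $k\le1/\eps$. The members of a compact subset of $c_0$ tend to zero uniformly. Tightness therefore shows that $e^{-V}-e^{-V'}\to0$ in measure. Hence $E[e^{-W};(W,\omega,V')\in\cdot\,]$ converges weakly on $[0,\infty)\times\D\times(0,\infty]$ to the corresponding marginal of $\Lambda$.

Define a \emph{block} $(\beta,\lambda)\in L^0\times(0,\infty]$ by
\[
\beta(t)=(\omega(t-W)-l)\,\one(W\le t<W+V'),\qquad\lambda=W+V',
\]
with $(\beta,\lambda)=(0,\infty)$ if $W=\infty$. The block is a continuous function of $(W,\omega,V')$, and it tends to $(0,\infty)$ as $W\to\infty$, uniformly in the other variables. So it converges in law. The limit is the image of $e^{w}\Lambda$, with the missing mass placed at $(0,\infty)$. In particular, the limiting block has a c\`adl\`ag path and a positive length. Cutting $Y^j_\eps$ at the ends of the high cycles shows that it is distributed as
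\[
l+\sum_{i\ge1}\beta_i(t-\lambda_1-\dots-\lambda_{i-1}),\qquad t\ge0,
\]
for independent blocks $(\beta_i,\lambda_i)$, where $\beta_i=0$ at negative times. This concatenation is continuous at each sequence of blocks with $\sum\lambda_i=\infty$, and independent limiting blocks have that property a.s. The claimed convergence follows.

\step{5} By (\ref{close}), the laws of $X_{l,\eps}$ and $Y^j_\eps$ are within Prokhorov distance $1/j$. By Step 4, the laws of $X_{l,\eps}$ are therefore Cauchy as $\eps\downarrow0$, and they converge. Along some sequence, $(X_{l,\eps},Y^1_\eps,Y^2_\eps,\dots)$ converges jointly in law to a limit $(X_l,Y^1,Y^2,\dots)$. Weak inequalities that hold almost everywhere are preserved by limits in $L^0$, so $X_l\ge l$ and $|X_l-Y^j|\le1/j$ almost everywhere. The c\`adl\`ag paths $Y^j$ are thus uniformly Cauchy, and their limit is a c\`adl\`ag version of $X_l$. So the reflection exists.

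Finally, conditioning on whether $e_q$ falls in the first cycle gives
\begin{equation}\label{renewal}
P(X_{l,\eps}(e_q)\in\cdot)=P_l(X(e_q)\in\cdot\mid I(e_q)>l-\eps).
\end{equation}
For bounded continuous $f$, the map $w\mapsto\int_0^\infty qe^{-qt}f(w(t))\,dt$ is continuous on $L^0$. So the left-hand side converges weakly to the law of $X_l(e_q)$. By (\ref{diff}) with $\delta=\infty$, the right-hand side converges weakly to $P_x(X(e_q)\in\cdot\mid I(e_q)=l)$ for almost every $l$. This proves the theorem.
\end{proof}

\begin{remark}
The strong Markov property alone does not suffice. Let $X$ decrease at unit speed on $(0,1]$ and jump to $1$ when it is about to reach $0$, and let it be constant when started at $0$. Given $I(e_q)=0$, we have $X(e_q)>0$ under $P_1$ and $X(e_q)=0$ under $P_0$. So no process $X_0$ can satisfy (\ref{identity}) for all $x$.

The exceptional levels and the topology of $L^0$ are also needed. Let $\kappa$ be a finite atomless measure on $\R$. Let $X$ decrease at unit speed, and jump up by $1$ with hazard $\kappa(dy)$ as it passes level $y$. This is a Hunt process. The probability that $X_{l,\eps}$ makes no such jump before time $t$ is $\exp(-t\kappa((l-\eps,l])/\eps+o(1))$. So $X_l$ does not exist if $\kappa((l-\eps,l])/\eps$ oscillates. If $\kappa$ is singular, this ratio tends to infinity at $\kappa$-almost every $l$, and the infimum can be such a level with positive probability. There $X_l(0)=l+1$, so the convergence does not hold in $\D$.
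\end{remark}

We next check that, in the Markov case, $X_l$ moves like $X$ until it would pass below $l$, and then starts again. Here and below we use the kernels
\[
U_q(y,\cdot)=P_y(X(e_q)\in\cdot),\quad U^a_q(y,\cdot)=P_y(X(e_q)\in\cdot\,,I(e_q)>a),\quad M_q(y,\cdot)=P_y(I(e_q)\in\cdot).
\]

\begin{proposition}\label{markov}
Suppose that $X$ is a Markov process satisfying (R), and fix $x$ and $q$. For $M_q(x,\cdot)$-almost every $l$, the values of $X_l$ at the points of an independent Poisson process of rate $q$ form a Markov chain, with transition kernel
\[
P_y(X(e_q)\in\cdot\,,I(e_q)\ge l)+P_y(I(e_q)<l)\,P(X_l(e_q)\in\cdot).
\]
\end{proposition}
\begin{proof}
Let $K_\eps$ be the law (\ref{renewal}). The sampled values of $X_{l,\eps}$ form a Markov chain with initial law $K_\eps$ and kernel $U_q^{l-\eps}+(1-U_q^{l-\eps}1)K_\eps$. Take nonnegative bounded continuous test functions from a countable measure-determining class that contains $1$. The expectation of a product of test functions of finitely many sampled values converges to the same expectation for $X_l$. Expanding the kernel shows that it is a polynomial in terms of the form $\int h(y,l-\eps)K_\eps(dy)$, where
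\[
h(\cdot,a)=f_0\,U^a_q\big(f_1\,U_q^a(\cdots f_n)\big)
\]
and the $f_i$ are test functions. Each such $h$ is nonincreasing in $a$. So, when $l-\eps<L\le l$ and $\eps\le1/k$,
\[
h(y,L-)\le h(y,l-\eps)\le h(y,L-1/k).
\]
Put $y=X(e_q)$, apply (\ref{diff}) with $\delta=\infty$ to the two bounds, and let $k\to\infty$. For almost every $l$, each term converges to $E[h(X_l(e_q),l-)]$. The resulting polynomial is the one produced by the stated kernel.
\end{proof}

\subsection{A converse to the Wiener-Hopf factorization}

We say that $X$ \emph{factorizes from $x$} if $I(e_q)$ and $D(e_q)$ are independent under $P_x$ for every $q>0$. By Theorem \ref{main}, this means that for each $q$ the law of $X_l(e_q)-l$ is the same for $M_q(x,\cdot)$-almost every $l$.

In this subsection $\St$ is $\R$ or $\Z$, intervals are understood as subsets of $\St$, and $X$ is a Hunt process with the following property.
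\begin{itemize}
\item[(C)] For each $q$, the law of $(X(e_q),I(e_q))$ under $P_x$ is weakly continuous in $x$.
\end{itemize}
On $\Z$ this is automatic. It holds for every conservative Feller process on $\R$, because $x\mapsto P_x$ is then weakly continuous \cite[Theorem 4.2.5]{EK}. We call $X$ \emph{irreducible} if $U_1(x,\cdot)$ has support $\St$ for each $x$. We write $\Sigma_x$ for the support of $M_q(x,\cdot)$, which does not depend on $q$.

\begin{theorem}\label{converse}
Let $X$ be an irreducible Hunt process on $\R$ or $\Z$ that satisfies (C). The following are equivalent:
\begin{itemize}
\item[(a)] $X$ factorizes from every $x$;
\item[(b)] for each $q>0$, the law of $D(e_q)$ under $P_x$ does not depend on $x$;
\item[(c)] $X$ is a L\'evy process, with the same increment laws under every $P_x$.
\end{itemize}
Moreover, they all hold if $X$ factorizes from a single $x$ for which $\Sigma_x$ contains a half-line.
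\end{theorem}

The core of the proof is the next statement, which does not require irreducibility.

\begin{proposition}\label{rigid}
Let $X$ be a Hunt process on $\R$ or $\Z$ that satisfies (C), and let $c\in\St$. Suppose that for each $q>0$ the variable $D(e_q)$ has the same law $\pi_q\neq\delta_0$ under all $P_x$ with $x\le c$. Then (c) holds.
\end{proposition}

\begin{proof}
For a finite measure $\mu$, write $\mu\star g(x)=\int g(x+y)\mu(dy)$. Applying (R) at $T_a$ gives
\begin{equation}\label{product}
P_y(I(e_q)\le a,\ D(e_q)\in\cdot)=P_y(I(e_q)\le a)\,\pi_q\qquad\text{for all $y\in\St$ and }a\le c .
\end{equation}
Fix $p>0$. For $0<q<p$, write $\theta=1-q/p$. The resolvent equation for $X$ killed at $T_a$ reads
\begin{equation}\label{resolvent}
U^a_q=(1-\theta)U^a_p+\theta\,U^a_qU^a_p ,
\end{equation}
and the same equation holds for $U_q$ and $U_p$.

\step{1} We show that there is a probability measure $\sigma_q$ on $[0,\infty)$ such that $\pi_q=\sigma_q*\pi_p$ and
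\begin{equation}\label{toeplitz}
\theta\,\pi_q\star(M_pf)(l)=\sigma_q\star f(l)
\end{equation}
whenever $l<c$ and $f$ is continuous with compact support in $(l,c)$. (For L\'evy processes, a decomposition $\pi_q=\sigma_q*\pi_p$ appears in \cite{BM}.)

Let $a=l-\eps$, and let $K_\eps$ be the law (\ref{renewal}). By (\ref{product}), $K_\eps\to\delta_l*\pi_q$ weakly. Evaluating (\ref{resolvent}) at $l$ and dividing by $U^a_q1(l)$ gives
\[
K_\eps=(b_\eps\delta_l+\theta K_\eps)U^a_p
\]
for a constant $b_\eps>0$. Let $s_\eps$ be the restriction of $(b_\eps\delta_l+\theta K_\eps)M_p$ to $(a,\infty)$. Comparing total masses shows that $s_\eps$ is a probability measure, and (\ref{product}) shows that $K_\eps=s_\eps*\pi_p$ on $(-\infty,c)$.

On $(l,\infty)$ we have $s_\eps=\theta K_\eps M_p$, and the rest of the mass of $s_\eps$ lies in $(l-\eps,l]$. By (C), $K_\eps M_p\to(\delta_l*\pi_q)M_p$ weakly. For bounded continuous $f$, the function $(f-f(l))\one_{(l,\infty)}$ is continuous. It follows that $s_\eps$ converges weakly to the probability measure on $[l,\infty)$ that equals $\theta(\delta_l*\pi_q)M_p$ on $(l,\infty)$. Write this limit as $\delta_l*\sigma^l$. Then
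\[
\pi_q=\sigma^l*\pi_p\qquad\text{on }[0,c-l).
\]
Titchmarsh's theorem \cite{Ti} states that, for nonzero finite signed measures on $[0,\infty)$, the lowest points of the supports add under convolution. By right-continuity of $D$, the support of $\pi_p$ contains $0$. So $\sigma^{l'}=\sigma^l$ on $[0,c-l)$ for $l'<l$. Letting $l\to-\infty$ defines $\sigma_q$, and it has the required properties.

\step{2} We now average over $l$. Let $m_n$ be the average, over $x\in[-n,0)$, of the law of $I(e_p)-x$ under $P_x$. Let $m$ be a vague limit point of $(m_n)$. It is a measure on $(-\infty,0]$ of mass at most one, and it does not depend on $q$. Let $f$ be continuous with compact support in $(0,\infty)$. For all sufficiently negative $l$, (\ref{toeplitz}) applied to $f(\cdot-l)$ gives
\[
\int f\,d\sigma_q=\theta\int\pi_q(dy)\,E_{l+y}\big[f\big(y+I(e_p)-(l+y)\big)\big].
\]
Average this over $l\in[-n,0)$. For fixed $y$, shifting the interval by $y$ changes the average by $O(1/n)$. Dominated convergence then yields
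\begin{equation}\label{averaged}
\theta\,\pi_q*m=\sigma_q\qquad\text{on }(0,\infty).
\end{equation}
So $\eta_q=\theta\,\pi_q*m-\sigma_q$ is a finite signed measure on $(-\infty,0]$. With $r=m*\pi_p$, we obtain
\begin{equation}\label{module}
\theta\,r*\pi_q=\pi_q+\eta_q*\pi_p,\qquad 0<q<p .
\end{equation}

The measure $r$ charges $(0,\infty)$. If it did not, then neither would $m*\pi_q$, which has the same null sets. By (\ref{averaged}) we would have $\sigma_q=\delta_0$, and so $\pi_q=\pi_p$ for all $q<p$. By analyticity in $q$, this would hold for all $q$. But $\pi_q\to\delta_0$ as $q\to\infty$, whereas $\pi_p\ne\delta_0$.

\step{3} Let $f$ be continuous with compact support in an interval $(b,c)$. The function $g=M_pf-m\star f$ is bounded and continuous. By (\ref{toeplitz}) and (\ref{averaged}), $\pi_q\star g=0$ on $(-\infty,b)$ for all $q<p$. In view of (\ref{module}), Lemma \ref{complete} in the Appendix gives $g=0$. Hence $M_p(x,\cdot)=\delta_x*m$ for every $x<c$. By (\ref{product}), the law of $X(e_p)-x$ under $P_x$ is $r$ for every $x<c$. Since $p$ was arbitrary, we have such a law for each $p>0$, and we now call it $r_p$.

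\step{4} It remains to remove the restriction $x<c$. For bounded continuous $f$ and $q<p$, the resolvent equation gives
\[
r_q\star f(x)=(1-\theta)\,r_p\star f(x)+\theta\,r_q\star(U_pf)(x),\qquad x<c .
\]
Applying this to $f(\cdot-x)$ and letting $x\to-\infty$ shows that $\theta\,r_p*r_q=r_q-(1-\theta)r_p$. Substituting back, we find that $g=U_pf-r_p\star f$ satisfies $r_q\star g=0$ on $(-\infty,c)$ for all $q<p$. Lemma \ref{complete}, now applied to the family $(r_q)$, gives $g=0$. So $U_p(x,\cdot)=\delta_x*r_p$ for all $x$ and $p$. By Laplace inversion and right-continuity, the law of $X(t)-x$ under $P_x$ does not depend on $x$. The Markov property now gives stationary independent increments.
\end{proof}

\begin{proof}\textbf{of Theorem \ref{converse}}\
Clearly (c) implies (b). Also, (b) implies (a) by (\ref{product}). Irreducibility ensures that $D(e_q)$ is not a.s.\ zero, so (b) implies (c) by Proposition \ref{rigid}.

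Let $\pi^x_q$ be the law of $D(e_q)$ under $P_x$. We claim that if $X$ factorizes from $x$, then
\begin{equation}\label{spread}
\pi^y_q=\pi^x_q\qquad\text{for all }y\in\Sigma_x .
\end{equation}
Let $B$ be the set of $l\in\St_0$ for which $X_l(e_q)-l$ does not have law $\pi_q^x$. By Theorem \ref{main}, $M_q(x,B)=0$. By (R), for each $a$, the point $z=I(T_a)$ satisfies $M_q(z,B)=0$, $P_x$-a.s.\ on $\{T_a<\infty\}$. For such $z$, Theorem \ref{main} gives $\pi^z_q=\pi^x_q$. If $y\in\Sigma_x$ and $\eta>0$, then $|I(T_{y+\eta})-y|\le\eta$ with positive probability. So there are such points $z$ arbitrarily close to $y$, and (C) gives (\ref{spread}). Together with Proposition \ref{rigid}, this proves the last assertion of the theorem.

Finally, assume (a). Fix $x$ and a nonempty open set $O\subset\St$. There are $t$ and $a$ with $P_x(X(t)\in O,\ I(t)>a)>0$. Since $I(e_q)\in\Sigma_x$ a.s., the Markov property at time $t$ provides a point $z\in O$ with $M_q(z,(-\infty,a)\setminus\Sigma_x)=0$. By irreducibility, $M_q(z,(-\infty,a))>0$. So $\Sigma_z$ meets $\Sigma_x$, and (\ref{spread}) gives $\pi^z_q=\pi^x_q$. Such points $z$ are dense, and (b) follows from (C).
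\end{proof}

\begin{remark}
If two L\'evy processes have the same laws $\pi_q\ne\delta_0$, then they have the same measures $\sigma_q$, and Step 3 applies to both with the same $m$. So they are equal in law. This recovers the L\'evy case of the theorem of Kwa\'snicki \cite{Kw}.
\end{remark}

\subsection{The hypotheses of the converse}

Some form of irreducibility is needed, since every monotone process factorizes trivially. The following examples deal with the other hypotheses.

\medskip\noindent\textbf{Example 1}: \emph{no finite set of rates is enough.} Let $q_1,\dots,q_n>0$. Start from the walk on $\Z$ that makes each of the jumps $1,-1,-2,\dots,-(n+2)$ at rate $1$. Since it moves up by single steps, its reflection at $l$ has at time $e_q$ a geometric law $\nu(j)=(1-z_q)z_q^{j-l}$, $j\ge l$. This is the unique summable solution of $\nu(q-G_l)=q\delta_l$, where $G_l$ is the generator of the reflection. Define $a_2,\dots,a_{n+2}$ by
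\[
\sum_ia_iz^i=\eta\,z^2\prod_{k=1}^n(z-z_{q_k}),
\]
with $\eta>0$ so small that all $|a_i|<1$. Add $a_i$ to the rate from $i$ to $0$, and subtract it from the rate from $i$ to $1$. For $l\ge1$ this does not change $G_l$. For $l\le0$ and $q=q_k$ it does not change $\nu G_l$, because $\sum_i\nu(i)a_i=0$. By Theorem \ref{main}, the new chain has independent $I(e_{q_k})$ and $D(e_{q_k})$, for every $k$ and every initial state. It is irreducible, and it is not a L\'evy process.

\medskip\noindent\textbf{Example 2}: \emph{the condition on $\Sigma_x$.} Let $X$ jump at rate $1$ from $i\in\Z$ to $i+1$, and at rate $1$ to the largest even integer less than $i$. Under $P_0$ the infimum is even, and the dynamics are invariant under shifts by $2$. So $X$ factorizes from $0$, although it is not a L\'evy process.

\medskip\noindent\textbf{Example 3}: \emph{condition (C).} Take a compound Poisson process with standard normal jumps, and double the negative jumps that are made from the state $0$. This does not change the law of the process $D$ under any $P_x$. So (a) and (b) hold, but (c) does not.

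\medskip\noindent\textbf{Example 4}: \emph{the Markov property.} A PRP system can factorize from every state without being spatially homogeneous. Let customers arrive singly at rate $1$. Catastrophes occur only at level $1$, at rate $1$, and they remove two customers. Work is exponential with rate $3$, with two exceptions. For label $1$ the rate is $2$. For label $0$ the rate is a random variable $Z$, drawn afresh for each customer, with the semicircle density $\sqrt{4-(y-3)^2}/(2\pi)$ on $[1,5]$.

Let $\phi\in(0,1)$ solve $3/\phi=q+4-\phi$, so that $\phi$ is the busy-period transform of the $M/M/1$ queue with rates $1$ and $3$. We claim that $P_j(I(e_q)=j)=1-\phi$ for all $j$. This is clear for $j\ge1$. For $j=1$, the passage below $1$ is due to a catastrophe with probability $1/3$, independently of its duration. Per unit of service given to customer $0$, the time $e_q$ therefore intervenes at rate $q+1-\phi$, and a catastrophe intervenes at rate $\phi/3$. Let $s$ be the sum of these two rates. Then
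\[
P_0(I(e_q)=0)=(q+1-\phi)\,g,\qquad g=E[1/(s+Z)].
\]
By the formula for the Stieltjes transform of the semicircle law, $g$ is the root in $(0,1)$ of $g+1/g=s+3$. That root is $\phi/3$, which proves the claim for $j=0$. For $j<0$, induction gives $P_j(I(e_q)=j)=(q+1-\phi)/(q+4-\phi)=1-\phi$.

The equations in Step 3 of the proof of \cite[Theorem 3.1]{FLB} now read
\[
q\,P(Q_l(e_q)\ge l+k)=(1-\phi)\,P(Q_l(e_q)=l+k-1),\qquad k\ge1 .
\]
So the law of $Q_l(e_q)-l$ does not depend on $l$, and $Q$ factorizes from every state.

\section{Applications to PRP systems, and jump diffusions}

We now identify $X_l$ for several standard models. In each of them the reflection exists at every level, and it is the usual one.

\subsection{PRP systems and growth-collapse processes}

Let $X=Q$ be a PRP system, and let $\eps\le1$. In $X_{l,\eps}$, customer $l$ is replaced as soon as it leaves, so its work has no effect on the path. Hence $X_{l,\eps}$ has the law of $Q_l$ started at $l$, and Theorem \ref{main} contains \cite[Theorem 3.1]{FLB}. The system $Q_0$ also satisfies (R), and its reflection at $l\ge0$ is again $Q_l$. This gives \cite[Theorem 3.2]{FLB}.

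More generally, suppose that $\tau=\inf\{t:X(t)<l\}$ is $P_l$-a.s.\ positive. Since $T_{l-\eps}\downarrow\tau$, the reflection $X_l$ is the concatenation of independent copies of $\{X(t);0\le t<\tau\}$. This covers Markov jump processes, and Markovian growth-collapse processes with locally bounded collapse rates. For these, $X_l$ is the process whose downward jumps are truncated at $l$. No regularity of the rates or the jump laws is needed beyond measurability.

\subsection{L\'evy processes and jump diffusions}

Let $\Psi(w)(t)=w(t)+\sup_{s\le t}(l-w(s))^+$ be the Skorokhod reflection at $l$, which is Lipschitz with constant $2$ for the supremum norm. Write $X_{l,\eps}=w+A$, where $A(t)$ is the sum of the upward corrections made at the restarts up to time $t$. If $s$ is the starting time of the cycle containing $t$, then $A(t)=l-w(s)$. Also $A(t)\ge A(u)>l-\eps-w(u)$ for all $u\le t$. Hence
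\begin{equation}\label{skorokhod}
\sup_{t\ge0}|X_{l,\eps}(t)-\Psi(w)(t)|\le\eps .
\end{equation}
If $X$ is a L\'evy process, then $w$ is a copy of $X$ started at $l$. So $X_l-l$ has the law of $D$ for every $l$, and Theorem \ref{main} gives the Wiener-Hopf factorization with no approximation of $X$.

Now let $B$ be a Brownian motion, and let $N_1$ and $N_2$ be Poisson random measures with intensities $ds\,n_1(du)$ and $ds\,n_2(du)$, all independent. Write $\tilde N_2$ for the compensated version of $N_2$, and put
\begin{align*}
\Phi(Y)(t)={}&\int_0^tb(Y(s))\,ds+\int_0^t\sigma(Y(s))\,dB(s)\\
&+\int_0^t\!\!\int\gamma_1(Y(s-),u)\,N_1(ds,du)+\int_0^t\!\!\int\gamma_2(Y(s-),u)\,\tilde N_2(ds,du).
\end{align*}
We assume that $b$ and $\sigma$ are Lipschitz, and that $y\mapsto\gamma_i(y,\cdot)$ is a Lipschitz map from $\R$ to $L^i(n_i)$, for $i=1,2$. This allows jumps in both directions, with state-dependent sizes and rates.

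\begin{corollary}\label{sde}
Let $X$ solve $X=x+\Phi(X)$, and let $R_l$ solve the reflected equation $R_l=\Psi(l+\Phi(R_l))$. Then (\ref{identity}) holds with $X_l=R_l$. If $X$ is irreducible, then it factorizes from every state only if it is a L\'evy process.
\end{corollary}
\begin{proof}
Let $\Delta=\Phi(Y)-\Phi(Y')$. We use the inequality $E\sup|M|\le3E\langle M\rangle_\infty^{1/2}$, valid for locally square-integrable martingales started at zero. It gives a constant $C$ such that, for $h\le1$ and each stopping time $S$,
\[
E\sup_{t\le u\le t+h}|\Delta(u\wedge S)-\Delta(t\wedge S)|\le C\sqrt h\;E\sup_{u<(t+h)\wedge S}|Y(u)-Y'(u)| .
\]
As in Graham \cite{Graham}, this estimate and Picard iteration show that both equations have unique solutions, and that $X$ depends continuously on $x$. Hence $X$ is strong Markov and satisfies (C). It jumps only at points of $N_1$ or $N_2$, so it is a Hunt process.

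Construct the successive cycles from the same $B$, $N_1$ and $N_2$. Then $w=l+\Phi(X_{l,\eps})$ in (\ref{skorokhod}). With $Y=X_{l,\eps}$ and $Y'=R_l$, we get
\[
|Y(t)-Y'(t)|\le\eps+2\sup_{u\le t}|\Delta(u)| .
\]
Let $S=\inf\{t:|\Delta(t)|>n\}$. Then $\psi(t)=E\sup_{u\le t}|\Delta(u\wedge S)|$ is finite, and $\psi(t+h)\le2\psi(t)+\eps/2$ when $C\sqrt h\le1/4$. Iterating, and letting $n\to\infty$, gives $E\sup_{u\le t}|X_{l,\eps}(u)-R_l(u)|=O(\eps)$ for each $t$. So $X_l$ has the law of $R_l$, and Theorems \ref{main} and \ref{converse} apply.
\end{proof}

\appendix

\section{Wermer's maximality theorem}

The first lemma below is a consequence of the maximality of $L^1(-\infty,0)$ as a closed subalgebra of $L^1(\R)$, which goes back to Wermer \cite{Wermer}; see also \cite[Chapter 9]{Rudin}. We include a proof, based on the representing-measure argument of Hoffman and Singer \cite{HS}. A similar statement, with a finite measure in place of the bounded function $g$, is the key lemma of \cite{Kw}.

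\begin{lemma}\label{wermer}
Let $r$ be a finite positive measure on $\R$ that charges $(0,\infty)$. If $g$ is a bounded Borel function such that $r^{*n}\star g=0$ on $(-\infty,b)$ for all $n\ge0$, then $g=0$ almost everywhere.
\end{lemma}
\begin{proof}
Let $\mathcal V$ be the space of all such complex-valued functions $g$. Let $\mathcal A$ be the set of measures $\mu\in\mathbb{C}\delta_0+L^1(\R)$ with $\mu\star\mathcal V\subset\mathcal V$. This is a closed convolution algebra with unit $\delta_0$. It contains $\nu(dy)=e^y\one(y<0)\,dy$ and $r*\nu$. The element $u=\delta_0-2\nu$ has Fourier transform $\hat u(t)=(it-1)/(it+1)$, which maps $\R\cup\{\infty\}$ homeomorphically onto the unit circle.

Suppose that $u$ is not invertible in $\mathcal A$. Then some character $\chi$ of $\mathcal A$ has $\chi(u)=0$. For $\mu\in\mathcal A$ we have $|\chi(\mu)|\le\lim\|\mu^{*n}\|^{1/n}=\sup|\hat\mu|$, and $\chi(\delta_0)=1$. By the Hahn-Banach and Riesz theorems, $\chi(\mu)=\int\hat\mu\,d\lambda$ for a probability measure $\lambda$ on $\R\cup\{\infty\}$. Since $\int\hat u^n\,d\lambda=0$ for all $n\ge1$, the image of $\lambda$ under $\hat u$ is uniform. So $\lambda$ is the standard Cauchy law, and
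\[
\chi(\mu)=\int e^{-|y|}\mu(dy).
\]
Now $e^{-|y+z|}\ge e^{-|y|}e^{-|z|}$, with strict inequality when $z<0<y$. The positive measure $\mu=r*\nu$ charges $(0,\infty)$, so $\chi(\mu*\nu)>\chi(\mu)\chi(\nu)$. This is a contradiction.

Hence $\mathcal A$ contains the inverse of $u$, which is $\delta_0-2e^{-y}\one(y>0)\,dy$. So it contains all convolution powers of $e^{-y}\one(y>0)\,dy$. For $g\in\mathcal V$ and $x<b$, we obtain $\int_0^\infty y^ne^{-y}g(x+y)\,dy=0$ for all $n\ge0$. Thus the Laplace transform of $g(x+\cdot)$ vanishes at $1$ together with all its derivatives, and $g=0$ almost everywhere.
\end{proof}

\begin{lemma}\label{complete}
Let $\St$ be $\R$ or $\Z$. Let $\mu_q$ be the law of $Y(e_q)$, where $Y$ is a right-continuous $\St$-valued process with $Y(0)=0$. Let $p>0$, and let $r$ be a finite positive measure on $\St$ that charges $(0,\infty)$. Suppose that for each $q\in(0,p)$ there are finite signed measures $\alpha_q$ and $\beta_q$ on $\St\cap(-\infty,0]$ with
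\[
r*\mu_q=\alpha_q*\mu_q+\beta_q*\mu_p .
\]
If $g$ is bounded and continuous on $\St$, and $\mu_q\star g=0$ on $(-\infty,b)$ for all $q\in(0,p)$, then $g=0$.
\end{lemma}
\begin{proof}
Let $\mathcal W$ be the set of all such $g$. For $g\in\mathcal W$ and $x<b$, the function $q\mapsto\mu_q\star g(x)$ is analytic, so it vanishes for all $q>0$. Letting $q\to\infty$ gives $g(x)=0$. Moreover,
\[
\mu_q\star(r\star g)=\alpha_q\star(\mu_q\star g)+\beta_q\star(\mu_p\star g)
\]
vanishes on $(-\infty,b)$, so $r\star g\in\mathcal W$. Hence $r^{*n}\star g=0$ on $(-\infty,b)$ for all $n\ge0$. Now apply Lemma \ref{wermer} to $g$, or to $g(\lfloor\cdot\rfloor)$ when $\St=\Z$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} H. Airault and H. F\"ollmer (1974). Relative densities of semimartingales. \emph{Invent. Math.} \textbf{27}, 299--327.
\bibitem{BM} O. Boxma and M. Mandjes (2023). A decomposition for L\'evy processes inspected at Poisson moments. \emph{J. Appl. Probab.} \textbf{60}.
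\bibitem{CD} L. Chaumont and R. Doney (2020). On distributions determined by their upward, space-time Wiener-Hopf factor. \emph{J. Theoret. Probab.} \textbf{33}.
\bibitem{DSTW} L. D\"oring, M. Savov, L. Trottner and A. R. Watson (2023). The uniqueness of the Wiener-Hopf factorisation of L\'evy processes and random walks. arXiv:2312.13106.
\bibitem{EK} S. N. Ethier and T. G. Kurtz (1986). \emph{Markov Processes: Characterization and Convergence}. Wiley, New York.
\bibitem{Fitz} P. J. Fitzsimmons (2013). Excursions above the minimum for diffusions. arXiv:1308.5189.
\bibitem{FLB} B. H. Fralix, J. S. H. van Leeuwaarden and O. J. Boxma (2013). Factorization identities for reflected processes, with applications. \emph{J. Appl. Probab.} \textbf{50}, 632--653. Theorem numbers refer to arXiv:1302.2508.
\bibitem{Graham} C. Graham (1992). McKean-Vlasov It\^o-Skorohod equations, and nonlinear diffusions with discrete jump sets. \emph{Stochastic Process. Appl.} \textbf{40}, 69--82.
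\bibitem{GP} P. Greenwood and J. Pitman (1980). Fluctuation identities for L\'evy processes and splitting at the maximum. \emph{Adv. Appl. Probab.} \textbf{12}, 893--902.
\bibitem{HS} K. Hoffman and I. M. Singer (1960). Maximal algebras of continuous functions. \emph{Acta Math.} \textbf{103}, 217--241.
\bibitem{Kw} M. Kwa\'snicki (2020). Random walks are determined by their trace on the positive half-line. \emph{Ann. H. Lebesgue} \textbf{3}. arXiv:1902.08481.
\bibitem{LS} A. Lambert and F. Simatos (2014). The weak convergence of regenerative processes using some excursion path decompositions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{50}, 492--511.
\bibitem{Millar} P. W. Millar (1978). A path decomposition for Markov processes. \emph{Ann. Probab.} \textbf{6}, 345--348.
\bibitem{Rudin} W. Rudin (1962). \emph{Fourier Analysis on Groups}. Interscience, New York.
\bibitem{Ti} E. C. Titchmarsh (1926). The zeros of certain integral functions. \emph{Proc. London Math. Soc.} (2) \textbf{25}, 283--302.
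\bibitem{Vigon} V. Vigon (2013). LU-factorization versus Wiener-Hopf factorization for Markov chains. \emph{Acta Appl. Math.} \textbf{128}, 1--37.
\bibitem{Wermer} J. Wermer (1955). Maximal subalgebras of group-algebras. \emph{Proc. Amer. Math. Soc.} \textbf{6}, 692--694.
\end{thebibliography}

\end{document}
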